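# Random sequential adsorption on curved spaces: uniqueness of the critical radius and the curvature correction to the density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study complete random parkings (saturated random sequential adsorption) of discs on closed Riemannian manifolds. Chen and Holmes-Cerfon proved that on a sphere there is a critical radius at which the number of parked discs is not random. They also observed numerically that curvature shifts the density of small discs. We prove the following. (i) In every dimension their critical radius is the only one: at any other radius the number parked on the sphere is random, unless it is at most two. (ii) On the projective plane the deterministic radii form an explicit interval, and for every $k\ge2$ some surface parks exactly $k$ discs over an interval of radii. (iii) On every closed manifold the mean local density of small discs equals the Euclidean constant plus a universal multiple of the scalar curvature times the squared radius, with an error smaller by a power of the radius. On a surface, the total correction is therefore proportional to the Euler characteristic. The sign of the universal multiple is not determined here.

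## 1 Introduction

Colloids and proteins often bind to a substrate so strongly that they never move again, and the substrate is often curved. The usual model is random sequential adsorption, or random *parking* [5]. Discs arrive one at a time at uniformly random places, and a disc stays if it overlaps none of those already present. The parking is *complete* when no room is left.

Most rigorous results concern flat space. Rényi solved the problem on a line [12]. Penrose proved that complete parkings of large cubes have a limiting density in every dimension [9]. Schreiber, Penrose and Yukich added a rate of convergence, exponential stabilization and a central limit theorem [14]. On manifolds there is a first-order limit theory for stabilizing functionals of finite samples [11]. Curvature corrections are known for Poisson–Voronoi cells [1] and random geometric graphs [7]. These results do not cover complete parkings, which require infinitely many arrivals.

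Parking on curved spaces has two features of its own. Schade et al. found a radius at which the ordinary sphere always receives four discs, and their computed packing and covering curves met at no other nontrivial radius [13]. Chen and Holmes-Cerfon proved that this critical radius exists in all dimensions, and asked whether other spaces can force a number greater than four [4]. They also simulated small discs on six surfaces of constant curvature. The densities appeared to approach a common limit, from above for positive curvature and from below for negative curvature.

This paper has two aims. The first is to find *all* radii at which parking on a sphere is deterministic. The second is to prove that the common limit exists and to find the form of the next term, on any closed manifold.

The second aim is the harder one. For discs of diameter $r$, curvature changes the overlap rule by a relative amount of order $r^2$. If the process is stopped after a fixed number of arrivals per disc area, one can simply expand in this perturbation. A complete parking, however, fills arbitrarily small holes, and the perturbation can open or close them. Our strategy is to stop at an intermediate time and show that the later discs contribute almost equally in curved and flat space. The main tool is a count of record values, which bounds the chance that an arrival is only barely accepted or rejected.

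Section 2 defines the process and section 3 states the results. Section 4 proves the results on critical radii, and section 5 proves the density expansion. Section 6 lists some open questions.

## 2 Parking process

Let $M$ be a closed, connected, smooth Riemannian manifold of dimension $n$. A *disc* is a geodesic ball of radius $\rho$, represented by its centre, and $r=2\rho$. The *arrivals* form a Poisson process on $M\times(0,\infty)$ with intensity $d\mathrm{vol}\,dt$. Two points *conflict* if their distance is less than $r$. An arrival *parks* if it conflicts with no point parked earlier.

Let $X$ be the set of all points that ever park, and let $N=|X|$. Multiplying the intensity by a constant does not change the law of $X$. Almost surely, the points of $X$ have mutual distances greater than $r$, and every point of $M$ is at distance at most $r$ from $X$.

We call $r$ *deterministic* if $N$ is almost surely constant. We call a finite set *stable* if its mutual distances exceed $r$ and the open balls of radius $r$ about its points cover $M$. Both conditions survive small displacements. The first $k$ arrivals have positive probability of falling near any $k$ prescribed points. Hence:

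- if some $k$ points have mutual distances greater than $r$, then $\mathbb P(N\ge k)>0$;
- if there is a stable set of $k$ points, then $\mathbb P(N=k)>0$.

## 3 Results

### 3.1 Large discs: all the critical radii

**Theorem 1.**

(i) On the unit sphere $S^n$, $n\ge1$, a value $r\in(0,\pi)$ is deterministic if and only if $r=\pi/2$, where $N=n+2$, or $r\ge2\pi/3$, where $N=2$.

(ii) On the projective plane $S^2/\{\pm1\}$, a value $r\in(0,\pi/2)$ is deterministic if and only if $r\ge\arccos\frac13$, where $N=3$.

(iii) For every $k\ge2$ there are a closed Riemannian surface and an open interval of values of $r$ for which $N=k$ almost surely.

That $N=n+2$ almost surely at $r=\pi/2$ is Theorem 1 of [4]. The new content of (i) is that no smaller $r$ is deterministic, in any dimension. Part (ii) identifies the endpoint estimated numerically in [4] as $\pi/r\approx2.56$: its exact value is $\pi/\arccos\frac13=2.552\ldots$

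### 3.2 Small discs: the effect of curvature

**Theorem 2.** For each $n\ge2$ there are constants $\alpha_n>0$, $\beta_n\in\mathbb R$ and $\gamma>0$, depending only on $n$, with the following property. For every closed $n$-manifold $M$ and every $f\in C^2(M)$, as $r\to0$,
$$
\mathbb E\sum_{x\in X}f(x)=r^{-n}\int_M\big(\alpha_n+\beta_n r^2\,\mathrm{Scal}\big)f\,d\mathrm{vol}+O(r^{2-n+\gamma}).
$$
Here $\mathrm{Scal}$ is the scalar curvature, and $\alpha_n$ is the Euclidean limiting number density of [9] for discs of unit diameter.

**Corollary 3.** On a closed surface of area $A$ and Euler characteristic $\chi$, the mean number of discs and the mean covered fraction $\phi$ satisfy
$$
\mathbb EN=\frac{\alpha_2A}{r^2}+4\pi\beta_2\,\chi+O(r^\gamma),\qquad
\phi=\theta+c_*\,\chi\,\frac{\pi\rho^2}{A}+O(\rho^{2+\gamma}),
$$
where $\theta=\pi\alpha_2/4$ and $c_*=4\pi\beta_2-\pi\alpha_2/24$.

*Proof.* Let $K=\mathrm{Scal}/2$, so that $\int K=2\pi\chi$. A disc centred at $x$ has area $\pi\rho^2(1-K(x)\rho^2/12+O(\rho^4))$. Apply Theorem 2 with $f=1$ and with $f=K$. ∎

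The corollary can be compared with Table 1 of [4]. Take the planar value $0.54711$ from that table for $\theta$, and take the middle of its range of radii. Then $(\phi-\theta)A/(\pi\rho^2)$ is about $0.18$ for the sphere ($\chi=2$), $0.09$ for the projective plane ($\chi=1$), and $-0.17$ for each hyperbolic surface ($\chi=-2$). The published error bars correspond to uncertainties of $0.05$ to $0.09$. The values agree with the predicted ratios $2:1:-2$ and suggest $c_*\approx0.09$.

## 4 Critical radii on spheres and other spaces

Theorem 1 rests on the following lemma. The idea is to build a parking whose only hole is a single point, and then either open the hole or close it.

**Lemma 4.** On $S^n$ with $r<\pi/2$, and on the projective plane with $r<\pi/3$, there are stable sets of two consecutive sizes.

### 4.1 Proofs

*Proof (Theorem 1, (i)).* Lemma 4 covers $r<\pi/2$, and [4] covers $r=\pi/2$. If $\pi/2<r<2\pi/3$, an antipodal pair is stable, while three equally spaced points on a great circle show that $\mathbb P(N\ge3)>0$.

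Let $2\pi/3\le r<\pi$. One point leaves room for a second. Three unit vectors with inner products below $-1/2$ would have a sum of negative squared length. So $N=2$. ∎

*Proof (Theorem 1, (ii) and (iii)).* Consider the space of lines through the origin in $\mathbb R^k$, with the angle as distance. It has two properties.

(a) Any $k-1$ lines are at distance $\pi/2$ from some other line.

(b) Among any $k+1$ lines, two are at distance at most $\arccos\frac1k$. Otherwise the Gram matrix of $k+1$ unit vectors in $\mathbb R^k$ would be strictly diagonally dominant, hence nonsingular.

Thus $N=k$ almost surely when $\arccos\frac1k\le r<\pi/2$.

Take $k=3$ and $\pi/3\le r<\arccos\frac13$. The coordinate axes are stable, because their covering radius is $\arccos(1/\sqrt3)<\pi/3$. The four diagonals of a cube show that $\mathbb P(N\ge4)>0$. Together with Lemma 4, this proves (ii).

For (iii) we use Cassorla's theorem that every compact length space is a Gromov–Hausdorff limit of closed Riemannian surfaces [3]. For any $\zeta>0$, it gives a surface and a correspondence with the space of lines that distorts distances by less than $\zeta$. By (a) and (b), this surface has $N=k$ whenever $\arccos\frac1k+\zeta<r<\pi/2-\zeta$. ∎

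*Proof (Lemma 4).* On the circle, $k$ equally spaced points are stable when $\pi/r<k<2\pi/r$. This interval has length greater than $2$, so it contains two consecutive integers. Now let $n\ge2$.

**1. A way to move away from a few points.** Suppose $\xi_1,\dots,\xi_k\in S^m$, with $k\le m$, are at distance less than $\pi/2$ from $\xi$. Choose a unit vector $v$ orthogonal to $\xi,\xi_1,\dots,\xi_{k-1}$, with $v\cdot\xi_k\le0$. For small $t>0$, the point $\xi\cos t+v\sin t$ is strictly farther than $\xi$ from every $\xi_i$.

**2. A configuration in general position.** Fix $o\in S^n$ and let $\Sigma=\{z\in S^n:z\cdot o=\cos r\}$. Starting from $W=\{o\}$, we add points while keeping this property:

> (G) Any set of at most $n+1$ points of $W$ is linearly independent, and no point other than $o$ is at distance exactly $r$ from $n+1$ points of $W$.

Any $n$ points of $W$ are at distance $r$ from at most two points $x$, since these $x$ lie on a line. So a new point $z$ preserves (G) if it avoids finitely many proper linear subspaces and finitely many hyperplanes $\{z\cdot x=\cos r\}$ with $x\ne o$. Since $\cos r\ne0$, none of these contains $\Sigma$. The forbidden set is therefore nowhere dense both in $\Sigma$ and in $S^n$.

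First build a set $Y\subset\Sigma$. As long as some point of $\Sigma$ is at distance greater than $r$ from $Y$, add such a point to $Y$ and to $W$, preserving (G). Next, as long as some point of $S^n$ is at distance greater than $r$ from $W$, add such a point to $W$, preserving (G). Both stages stop, by compactness. All distances in $W$ exceed $r$, except those from $o$ to the points of $Y$.

**3. The coverings are strict.** Suppose $x\in\Sigma$ has $\mathrm{dist}(x,Y)=r$. Since $x$ is also at distance $r$ from $o$, property (G) leaves it at most $n-1$ nearest points in $Y$. Regard $\Sigma$ as a copy of $S^{n-1}$. There, distance $r$ corresponds to the angle $\arccos\frac{\cos r}{1+\cos r}<\pi/2$. Step 1 gives a point of $\Sigma$ at distance greater than $r$ from $Y$, a contradiction. So the open caps of radius $r$ about $Y$ cover $\Sigma$.

Likewise, a point with $\mathrm{dist}(x,W)=r$ would have at most $n$ nearest points, which step 1 rules out. So the open caps about $W$ cover $S^n$. In particular, those about $W\setminus\{o\}$ cover the compact set $F=\{x:\mathrm{dist}(x,o)\ge r\}$.

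**4. Opening and closing the hole.** Move the points of $Y$ slightly away from $o$. The result is a stable set of size $|W|$.

Alternatively, move them slightly towards $o$, and remove $o$. The mutual distances still exceed $r$, the set $F$ is still covered, and the caps about the moved points still cover $\Sigma$. Each of these caps now contains $o$. They are convex, so they cover every geodesic segment from $o$ to $\Sigma$. This gives a stable set of size $|W|-1$.

For the projective plane, run the construction on $S^2$, starting from $\{\pm o\}$ and adding $-z$ together with each $z$. Require (G) only for sets containing no antipodal pair, and allow both $\pm o$ as exceptions. When $r<\pi/3$, the circles $\Sigma$ and $-\Sigma$ are at distance $\pi-2r>r$, so $Y$ and $-Y$ do not conflict. No point is at distance $r$ from both $z$ and $-z$, so step 3 is unchanged. Step 4 is carried out symmetrically at $\pm o$. ∎

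## 5 Mathematical details of the density expansion

### 5.1 A local model

We replace a small neighbourhood in $M$ by a flat torus with a perturbed rule. Let $\delta>0$ be small, and put
$$
L=\lceil\log^2(1/\delta)\rceil,\qquad \varepsilon=\delta^2L^5,\qquad T=\delta^{-1/8},\qquad \mathbb T=\mathbb R^n/L\mathbb Z^n .
$$
A quantity is *negligible* if it is $O(\delta^{10})$. Constants $C,c>0$ depend only on $n$ unless stated otherwise. Arrivals have unit intensity on $\mathbb T\times(0,\infty)$, and $P_t$ is the set of their positions up to time $t$.

A *rule* $(u,h,g)$ consists of:

- a number $u\in[1,2]$;
- a symmetric function $h$ on $\mathbb T^2$, $\varepsilon$-Lipschitz in each variable, with $|h|\le\varepsilon$ and $h(0,\cdot)=0$;
- a measurable function $g:\mathbb T\to[0,\varepsilon]$.

An arrival at $z$ is deleted independently with probability $g(z)$. The others park as usual, except that $z$ and $w$ conflict when $|z-w|^2+h(z,w)<u^2$. We write $X_t$ for the set parked by time $t$. The rule $(u,0,0)$ is called *flat*.

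With $\lambda=\varepsilon\min(1,|z|)$ we have $|h(z,w)|\le\lambda$, and so
$$
|z-w|<u-\lambda\ \Rightarrow\ \text{conflict},\qquad |z-w|\ge u+\lambda\ \Rightarrow\ \text{no conflict}. \tag{1}
$$
In particular, parked points are at least $1/2$ apart.

Let $\eta=\delta^{2\gamma}$, where $\gamma\le1/(16(n+1))$ is fixed in section 5.6. The ball $B(0,u\eta)$ holds at most one parked point. Let $Y(u,h,g)$ be the indicator that a point parks there by time $T$. Let $Z(u,h,g)$ be the indicator that one parks there after time $T$.

Theorem 2 follows from three lemmas.

**Lemma 5 (locality).** Suppose a second parking, on any space, has the same undeleted arrivals and the same conflicts as the model inside $B(0,L/4)$. Suppose also that its points in $B(0,L/5)$ conflict only with points in $B(0,L/4)$. Then, with all but negligible probability, the two parkings agree in $B(0,1)$.

**Lemma 6 (early stage).** There are linear functionals $\Lambda_u$, with $|\Lambda_u(h,g)|\le CT^2L^n(\|h\|_\infty+\|g\|_\infty)$, such that for every rule
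$$
\mathbb EY(u,h,g)=\mathbb EY(u,0,0)+\Lambda_u(h,g)+O(\delta^3).
$$

**Lemma 7 (late stage).** There is a function $e$, with $\int_1^2e(u)\,du=O(\eta^n\delta^{2+\gamma})$, such that for every rule
$$
|\mathbb EZ(u,h,g)-\mathbb EZ(u,0,0)|\le e(u).
$$

### 5.2 Proof of Theorem 2

In this subsection, implied constants and the required smallness of $\delta$ may depend on $M$ and $f$. Fix $x\in M$ and $r\le\delta$. Let $p(x,r)$ be the probability that $X$ has a point within distance $\eta r$ of $x$.

**1. Pass to the model.** Choose $u\in[1,2]$ and an orthonormal frame at $x$. Multiply all lengths by $u/r$, and use normal coordinates at $x$. For $|z|,|w|\le L$, the standard Taylor expansions of the distance $d$ and the volume density $\mu$ (see [6] for the metric in these coordinates) read
$$
d(z,w)^2=|z-w|^2-\frac{r^2}{3u^2}R(z,w,w,z)+O(\delta^3L^5),
$$
$$
\mu(z)=1-\frac{r^2}{6u^2}\mathrm{Ric}(z,z)+O(\delta^3L^3).
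$$
Here $R$ and $\mathrm{Ric}$ are the curvature tensors of the original metric at $x$. The smooth function $d^2-|z-w|^2$ is $O(\delta^2L^4)$, has gradient $O(\delta^2L^3)$, and vanishes identically when $z=0$.

Fix a $1$-Lipschitz cutoff $0\le\psi\le1$, equal to $1$ on $B(0,L/4)$ and to $0$ outside $B(0,L/3)$. Set
$$
h=\psi(z)\psi(w)\big(d^2-|z-w|^2\big),\qquad g=\psi\cdot\big(1-(1-\varepsilon/2)\mu\big).
$$
For small $\delta$ this is a rule. Inside $B(0,L/4)$ its conflicts are those of $M$, and its undeleted arrivals have intensity proportional to Riemannian volume. By Lemma 5, $p(x,r)$ equals $\mathbb EY(u,h,g)+\mathbb EZ(u,h,g)$ up to a negligible error.

**2. Expand and average.** Lemmas 6 and 7 and the Taylor expansions give
$$
p(x,r)=a_u+r^2\ell_u(R)+O\big(\delta^{5/2}+e(u)\big).
$$
The number $a_u$ and the linear functional $\ell_u$ depend only on $n$, $\delta$ and $u$.

The left side depends neither on $u$ nor on the frame, so we may average over both. The average of $R$ over frames is $\mathrm{Scal}(x)/(n(n-1))$ times the curvature tensor of the unit sphere. Also $\delta^{5/2}\le\eta^n\delta^{2+\gamma}$. Writing $\omega$ for the volume of the Euclidean unit ball, we obtain, uniformly in $x$ and $r\le\delta$,
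$$
p(x,r)=\omega\eta^n\big(A_\delta+A'_\delta\,r^2\,\mathrm{Scal}(x)+O(\delta^{2+\gamma})\big), \tag{2}
$$
where $A_\delta$ and $A'_\delta$ depend only on $n$ and $\delta$.

**3. Integrate.** A ball of radius $\eta r$ holds at most one parked point, so
$$
\int_Mf(x)\,p(x,r)\,d\mathrm{vol}=\mathbb E\sum_{y\in X}\int_{B(y,\eta r)}f\,d\mathrm{vol}=\omega(\eta r)^n\,\mathbb E\sum_{y\in X}\big(f(y)+O(\eta^2r^2)\big).
$$
Since $N=O(r^{-n})$, it follows that for all $r\le\delta$
$$
r^n\,\mathbb E\sum_{y\in X}f(y)=\int_M\big(A_\delta+A'_\delta r^2\,\mathrm{Scal}\big)f\,d\mathrm{vol}+O(\delta^{2+\gamma}). \tag{3}
$$

**4. Remove the dependence on $\delta$.** Apply (3) to the flat unit torus with $f=1$. It shows that $r^n\mathbb EN$ is Cauchy as $r\to0$, and that its limit $\alpha_n$ satisfies $A_\delta=\alpha_n+O(\delta^{2+\gamma})$. The limit is positive because the closed balls of radius $r$ about $X$ cover the torus. Formula (2) also holds in a unit cube, at points farther than $Lr$ from the boundary. Hence $\alpha_n$ is the constant of [9].

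Next apply (3) to the unit sphere with $r=\delta/2$, once with parameter $\delta$ and once with $\delta'\in[\delta/2,\delta]$. This gives $A'_\delta-A'_{\delta'}=O(\delta^\gamma)$. Summing over dyadic scales, $A'_\delta=\beta_n+O(\delta^\gamma)$ for some $\beta_n$. Taking $\delta=r$ in (3) finishes the proof. ∎

### 5.3 Early stage

*Proof (Lemma 6).* This is a first-order expansion of Margulis–Russo type. The indicator $Y$ is determined by the arrivals up to time $T$, by which are deleted, and by which pairs conflict. Among these arrivals, an *alteration* is a deleted arrival, or a pair whose conflict status differs from the flat one.

Let $\nu$ be the number of alterations. Let $\Delta_i$ be the change in $Y(u,0,0)$ when only the $i$th is made. Then
$$
\Big|Y(u,h,g)-Y(u,0,0)-\sum_i\Delta_i\Big|\le2\nu(\nu-1),
$$
since the left side vanishes for $\nu\le1$ and is always at most $\nu+1$. By (1), an altered pair has distance within $\varepsilon$ of $u$. Two distinct alterations therefore have probability $O(\varepsilon^2)$, even if they share an arrival. Hence $\mathbb E\nu(\nu-1)\le C\varepsilon^2(TL^n)^4=O(\delta^3)$.

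By the Mecke formula [8],
$$
\mathbb E\sum_i\Delta_i=\int gk_1\,dz+\iint\big(\mathbf 1\{|z-w|^2+h<u^2\}-\mathbf 1\{|z-w|<u\}\big)k_2(z,w)\,dz\,dw .
$$
Here $k_1(z)$ is the mean effect of deleting an added arrival at $z$, integrated over its time. Similarly, $k_2(z,w)$ is half the mean effect of switching on the conflict between added arrivals at $z$ and $w$, integrated over their times. Both kernels refer only to the flat rule, and $|k_1|\le T$, $|k_2|\le T^2$.

Moving $w$ by at most $\varepsilon$ changes its conflicts with $P_T$ with probability $O(\varepsilon T)$. It thus changes $k_2$ by $O(\varepsilon T^3)$, unless $w$ crosses $\partial B(0,u\eta)$.

Write $w=z+q\xi$ with $|\xi|=1$. Along this ray, conflict ends at $q=u-h(z,z+u\xi)/(2u)+O(\varepsilon^2)$. The pairs $(z,\xi)$ with $z+u\xi$ within $\varepsilon$ of $\partial B(0,u\eta)$ have measure $O(\varepsilon)$. So, up to $O(\varepsilon^2T^3L^n)=O(\delta^3)$, the expectation above equals
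$$
\Lambda_u(h,g)=\int gk_1\,dz-\frac{u^{n-2}}2\int_{\mathbb T}\int_{S^{n-1}}(hk_2)(z,z+u\xi)\,d\xi\,dz. \qquad ∎
$$

### 5.4 Holes that persist

A *simplex* is a set of $n+1$ affinely independent points on a sphere of radius at most $3$. Its *centre* and *length* are the centre and radius of that sphere. An *edge* is a pair of points at distance at most $3$, and its length is that distance. A *figure* is an edge or a simplex. Since $n\ge2$, no figure is both.

Divide $\mathbb T$ into unit cubes. Let $a$ be a large constant and $b=3an+1$. For a large time $S$, put $s=S^{-a}$. The time window $(S,S^b]$ is *dense near* a cube $Q$ if every ball of radius $s^3$ centred within distance $1$ of $Q$ receives an undeleted arrival during it.

For $a$ large enough, the following estimates hold.

**(E1)** The window fails to be dense near $Q$ with probability at most $Ce^{-\sqrt S}$.

**(E2)** With probability at most $C/S$, the set $P_S$ contains a simplex with centre within $1$ of $Q$ and length within $s$ of $u$.

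**(E3)** With probability at most $CL^{2n}/S$, two distinct figures in $P_S$ have lengths within $2s$ of each other.

For (E1), a union bound over a fine grid gives $Cs^{-3n}e^{-cS}$.

For (E2), translation and scaling show that simplices with centre in a given set $V$ and length at most $\ell$ have measure $C\,\mathrm{vol}(V)\,\ell^{n^2}$. So the probability is at most $CS^{n+1}s$.

For (E3), fix the way the two figures share points. Their squared lengths are rational functions $p/q$ and $p'/q'$ of the coordinates. These functions differ, because one depends on a point that the other does not involve. Fix a cube containing a vertex of each figure. After translation, the coordinates then range over a bounded set, and the event forces $|pq'-p'q|\le Cs$. On a bounded set, a fixed nonzero polynomial is $O(s)$ only on a subset of volume $O(s^c)$ [2]. So the probability is at most $CL^{2n}S^{2n+2}s^c$.

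**Lemma 8.** Let $S$ be large, $\varepsilon\le s^3$ and $x\in Q$. Suppose that the window $(S,S^b]$ is dense near $Q$, that no point parks within distance $3$ of $x$ during it, and that $\mathrm{dist}(x,X_S)\ge u-\varepsilon$. Then $X_S$ contains a simplex with centre within $s$ of $x$ and length within $s$ of $u$.

*Proof.* Let $D(y)=\mathrm{dist}(y,X_S)$. We first show that
$$
D(y)<u+2s^3\quad\text{whenever }|y-x|\le s. \tag{4}
$$
If not, the window contains an undeleted arrival within $s^3$ of $y$. By (1), it conflicts with no point of $X_S$. Then either it or a point in conflict with it parks during the window, contrary to the hypothesis.

Now move a point $y$ from $x$ along straight legs. Suppose the points of $X_S$ nearest to $y$ have an affine hull $H\ne\mathbb R^n$. Choose a unit vector $v$ perpendicular to $H$, with $v\cdot(y-w)\ge0$ for $w\in H$. Move along $v$ until another point becomes nearest. The old nearest points remain equidistant, and a move of length $t$ increases $D^2$ by at least $t^2$. The new nearest point lies outside $H$, because differences of squared distances to points of $H$ do not change. So there are at most $n$ legs.

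If some leg reached length $s/n$, then at the first such moment we would have $|y-x|\le s$ and
$$
D(y)^2\ge(u-s^3)^2+s^2/n^2>(u+2s^3)^2,
$$
contradicting (4). So the path ends within $s$ of $x$, at a point whose nearest neighbours affinely span $\mathbb R^n$. There $u-s^3\le D<u+2s^3$, which gives the required simplex. ∎

At most $k_0=13^n$ points ever park within distance $3$ of a given point. Put $J=2k_0+2$. For a large time $t\le1/\varepsilon$, define
$$
S_j=t^{\,b^{j-J}},\qquad s_j=S_j^{-a},\qquad 0\le j\le J .
$$
This gives $J$ consecutive windows $(S_j,S_{j+1}]$ ending at $t$, and $\varepsilon\le s_j^3$ for $j<J$.

Call a cube $Q$ *$t$-slow* if, for some $j<J$, one of the following happens:

- the $j$th window is not dense near $Q$;
- the undeleted arrivals up to time $S_j$ contain a simplex with centre within $1$ of $Q$ and length within $s_j$ of $u$.

This event depends only on the undeleted arrivals within distance $4$ of $Q$. By (E1) and (E2), its probability is at most $C/S_0=Ct^{-c}$. Moreover,
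$$
\text{a point can park after time } t \text{ only in a } t\text{-slow cube.} \tag{5}
$$
Indeed, if $x$ parks after $t$, then $\mathrm{dist}(x,X_t)\ge u-\varepsilon$. In some window nothing parks within distance $3$ of $x$. Either that window is not dense, or Lemma 8 applies to it.

The proof of Lemma 5 adapts the stabilization method of Schreiber, Penrose and Yukich [14], which combines local saturation with the bound on chains of arrivals used for finite input [10].

*Proof (Lemma 5).* The argument for (5) is local, so it applies to both parkings inside $B(0,L/6)$.

Suppose an arrival in this ball parks in exactly one of them. In the other it is blocked by an earlier point, and that point again parks in exactly one. Put $m=\lfloor L/40\rfloor$. A disagreement in $B(0,1)$ thus starts a chain of $2m$ disagreements in $B(0,L/6)$, with decreasing times and steps of length at most $3$.

Fix a large constant $t_0$. Either the last $m$ points of the chain arrive by time $t_0$, or the first $m$ arrive after it. The first case has probability at most $L^n(Ct_0)^m/m!$.

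In the second case, (5) gives a walk through $m$ cubes, all $t_0$-slow, which starts near $0$ and has bounded steps. There are at most $C^m$ such walks. A cube holds boundedly many parked points, so the walk visits at least $cm$ cubes at mutual distances greater than $8$. These are slow independently. The probability is therefore at most $C^m(Ct_0^{-c})^{cm}$, which is at most $e^{-m}$ when $t_0$ is large. Both bounds are negligible. ∎

### 5.5 Marginal arrivals

Write $X^u_t$ for the parking under the flat rule. An arrival $(z,t)$ is *$\lambda$-marginal* if
$$
|\mathrm{dist}(z,X^u_{t-})-u|\le\lambda .
$$
Let $\mathcal M(u,\lambda)$ be the event that such an arrival ever occurs. We need a bound that is linear in $\lambda$, although there are infinitely many arrivals. Averaging over $u$ provides it.

**Lemma 9.** Fix $\kappa\in(0,1)$. For $\delta^3\le\lambda\le1/4$ and any event $E$ that does not depend on $u$,
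$$
\int_1^2\mathbb P\big(E\cap\mathcal M(u,\lambda)\big)\,du\le C_\kappa\big(\lambda\,\delta^{-\kappa}\,\mathbb P(E)+\delta^{10}\big).
$$

*Proof.* Let $t_1=\delta^{-\kappa/3}$, $t_2=\delta^{-3n-1}$ and $m=|P_{t_1}|$. With all but negligible probability, $1\le m\le2L^nt_1$ and every ball of radius $\delta^3$ receives an arrival during $(t_1,t_2]$.

**1. Few points park after $t_1$.** The probability that some $k$ cubes at mutual distances greater than $8$ are all $t_1$-slow is at most $(CL^nt_1^{-c})^k$. This is negligible for a large constant $k$. By (5), there is thus a constant $k_1=k_1(n,\kappa)$ such that, for each $u$, at most $k_1$ points park after $t_1$ with all but negligible probability.

**2. One forest contains the histories for all $u$.** The set $X^u_{t_1}$ changes only when $u$ crosses a distance between two points of $P_{t_1}$. So it takes at most $m^2$ values $V$. Take the pairs $(V,t_1)$ as roots.

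A *record* of a node $(V,t)$ is an arrival $(z,t')$, with $t<t'\le t_2$, that is farther from $V$ than every arrival during $(t,t')$. Each of the first $L$ records gives a child $(V\cup\{z\},t')$, with *label* $\mathrm{dist}(z,V)$. Continue to depth $k_1+1$.

The time of a node is a stopping time. Given the past, the distances from $V$ of later arrivals are independent, with a common continuous law. For $q$ such variables, the record indicators are independent with means $1,\frac12,\dots,\frac1q$, so $\mathbb E\,2^{\#\text{records}}=q+1$. A node therefore has more than $L$ records with conditional probability at most $(1+L^nt_2)2^{-L}$. By a union bound, with all but negligible probability no node does.

Let $\Gamma$ consist of all labels and all distances between points of $P_{t_1}$. This set does not depend on $u$, and
$$
|\Gamma|\le m^2(k_1+2)L^{k_1+1}\le C_\kappa\delta^{-\kappa}.
$$

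**3. A marginal arrival puts $u$ near $\Gamma$.** Fix $u$, and exclude the events of negligible probability above. From the state $(V,t)$, the next point to park is the first arrival at distance at least $u$ from $V$. If it comes by time $t_2$, it is a record. So during $(t_1,t_2]$ the parking follows a path of length at most $k_1$ in the forest.

Suppose $(z,t)$ is $\lambda$-marginal. If $t\le t_1$, then $u$ is within $\lambda$ of $\Gamma$. If $t>t_2$, take an arrival $z'$ during $(t_1,t_2]$ within $\lambda$ of $z$. Then $\mathrm{dist}(z',X^u_{t_2})\ge u-2\lambda>0$, so $z'$ was rejected and was $2\lambda$-marginal.

It remains to consider a $2\lambda$-marginal arrival during $(t_1,t_2]$. If it parks, its own label is within $2\lambda$ of $u$. If it is rejected, then so were all arrivals since the current node. The standing record of that node then has its label in $[u-2\lambda,u)$.

In every case $\mathrm{dist}(u,\Gamma)\le2\lambda$. Such $u$ form a set of measure at most $4\lambda|\Gamma|$, and Fubini's theorem gives the lemma. ∎

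### 5.6 Late stage

We now use the windows for $t=T$, and set $\gamma=b^{-J}/(16(n+1))$. Then $1/S_0=\eta^{n+1}$, and $s_j\le\eta$ for all $j$.

*Proof (Lemma 7).*

**1. Remove the deletions.** By (E1), with all but negligible probability every window is dense near every cube. In that case (5) shows that $Z(u,h,g)$ and $Z(u,h,0)$ both vanish, unless for some $j<J$ the set $P_{S_j}$ contains a simplex of length within $s_j$ of $u$. This last event does not involve the deletions. By (E2), it has probability at most $CL^n\eta^{n+1}$.

Given the arrivals, the two parkings coincide unless one of the at most $CL^n$ points parked under $(u,h,0)$ is deleted. Hence
$$
|\mathbb EZ(u,h,g)-\mathbb EZ(u,h,0)|\le CL^{2n}\varepsilon\,\eta^{n+1}+O(\delta^{10}). \tag{6}
$$

**2. Locate the marginal arrivals.** From now on $g=0$. Let $G$ be the event that, for every $j<J$, the $j$th window is dense near every cube and no two distinct figures of $P_{S_j}$ have lengths within $2s_j$. This event depends on neither $u$ nor $h$. By (E1) and (E3), $\mathbb P(G^c)\le CL^{2n}\eta^{n+1}$.

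Suppose $G$ occurs and $Z(u,h,0)\ne Z(u,0,0)$. Then a point $x\in B(0,2\eta)$ parks after time $T$ in one of the two parkings. Call that parking $X'$. We claim that every $\varepsilon$-marginal arrival $(z,t)$ of the flat parking has $|z|\le4\eta$.

Since $J>2k_0+1$, there is a window $(S_j,S_{j+1}]$ such that:

- it does not contain $t$;
- during it, $X'$ gains no point within distance $3$ of $x$;
- during it, $X^u$ gains no point within distance $3$ of $z$.

Lemma 8, applied to $X'$ at $x$, gives a simplex $\sigma\subset P_{S_j}$ with centre within $s_j$ of $x$ and length within $s_j$ of $u$. Because $G$ occurs, $\sigma$ is the only figure of $P_{S_j}$ with length within $s_j$ of $u$.

If $t\le S_j$, then $z$ and its nearest parked point would form a second such figure. So $t>S_{j+1}$, and therefore $\mathrm{dist}(z,X^u_{S_j})\ge u-\varepsilon$. Lemma 8, applied to $X^u$ at $z$, gives a simplex that must be $\sigma$. Thus $|z-x|\le2s_j\le2\eta$, which proves the claim.

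**3. Use the vanishing of $h$ at the origin.** Whenever the two values of $Z$ differ, there is a first arrival $z_*$ that the two rules treat differently. By (1), it is $\varepsilon\min(1,|z_*|)$-marginal.

If $G$ also occurs, step 2 shows that $z_*$ is $4\eta\varepsilon$-marginal, and that the first $4\eta\varepsilon$-marginal arrival lies within $4\eta$ of $0$. The flat parking is invariant under translations of $\mathbb T$. So, given that this first arrival exists, its position is uniform. Therefore
$$
|\mathbb EZ(u,h,0)-\mathbb EZ(u,0,0)|\le\mathbb P\big(G^c\cap\mathcal M(u,\varepsilon)\big)+C\eta^n\,\mathbb P\big(\mathcal M(u,4\eta\varepsilon)\big). \tag{7}
$$

Let $e(u)$ be the sum of the right sides of (6) and (7). Lemma 9 with $\kappa=\gamma/2$ gives
$$
\int_1^2e(u)\,du\le CL^{2n}\varepsilon\,\eta^{n+1}\delta^{-\gamma/2}+O(\delta^{10})=O\big(L^{2n+5}\eta^n\delta^{2+3\gamma/2}\big)=O(\eta^n\delta^{2+\gamma}). \qquad ∎
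$$

## 6 Conclusion

The right angle is the only separation at which a round sphere, of any dimension, forces a fixed number of more than two discs. Other surfaces can force any number. For small discs, curvature enters the mean density at leading order only through the scalar curvature. On a surface its total effect is topological, so the correction measured on one curved surface, such as the sphere, determines it on all others.

Two questions remain. We have not shown that $c_*$ is positive, or even nonzero. The prediction of [4] that positive curvature *raises* the density is thus reduced to the sign of one universal constant, for which the evidence is still numerical. Also, the proof of Theorem 1(iii) gives no control of the genus, and we do not know whether a convex surface can force more than four discs.
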